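\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\I}{\Upsilon}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[Dual schemes on zero-dimensional groups]
{Dual association schemes on zero-dimensional Abelian groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg and Skriganov proved that the spheres of a zero-dimensional Abelian group and of its
character group form spectrally dual partitions and define a dual pair of association schemes,
and they found the eigenvalues and intersection numbers of these schemes. We give a short
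proof of this theorem that treats compact and locally compact groups together. The scheme axiom
and all the intersection numbers follow in two lines from the invariance of a sphere under
translations by smaller balls. No projectors, spectral series, orthogonality relations, or
counts of cosets are needed. The same argument applies to the nonmetric schemes on these groups.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}
\subsection{Motivation}
In Delsarte's theory \cite{del73}, every translation association scheme on a finite Abelian
group has a dual scheme on the character group. Zinoviev and Ericson \cite{zin09} described such
pairs by partitions of the two groups that are matched by the Fourier transform. Barg and
Skriganov \cite{BS} carried these notions over to infinite groups, with Haar measure in place
of cardinality. Their main result \cite[Thms.~5.8, 5.10]{BS} supplies the examples on which the
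theory rests: a chain of compact open subgroups cuts a zero-dimensional group and its dual into
spheres, and these spheres define a dual pair of schemes with explicit parameters.

The proof in \cite{BS} is spectral. A general duality theorem is first obtained by constructing
spectral projectors, expanding products of adjacency operators into series, and passing from
$L_2$ identities to pointwise ones \cite[Sect.~4]{BS}. The intersection numbers appear as
infinite sums of triple products of eigenvalues, which are evaluated with the help of
orthogonality relations \cite[Lemma~5.9]{BS}. The same paper has a second and shorter
computation of these numbers \cite[Prop.~6.1]{BS}, the simplest we know in this generality. It
orders the three radii by means of a symmetry relation valid in any scheme, examines three
kinds of triangles, and counts cosets in the equilateral case.

Related constructions are known in special cases. For finite groups, the scheme of a chain
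includes the kernel scheme of Martin and Stinson \cite{mar99}; for the duality of the
partitions see \cite[Cor.~31]{rav}. The spheres of the $p$-adic integers give the hypergroups
of Dunkl and Ramirez \cite{dun75}. Matsumoto, Ogawa, and Okuda \cite{MOO} approach compact
groups through projective limits of finite schemes, and \cite{MO} builds such limits from
iterated wreath products. A different extension of schemes to infinite sets is due to
Voit \cite{voi19}.

\subsection{Overview of the paper}
We prove the full theorem without the general duality theory and without classifying triangles.
If a set $D$ is invariant under translations by the points of a set $A$, then convolution with
the indicator of $A$ simply multiplies the indicator of $D$ by the measure of $A$. This gives
the product of two different spheres. It also gives the square of a sphere, once one factor is
written as a difference of two balls. The two resulting identities, \eqref{eq:rs} and
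\eqref{eq:ss}, hold at every point. They prove that the spheres define a scheme and at the same
time display all its intersection numbers, for every order of the radii. The Fourier transform
is needed only for the duality statement. There we index the balls by all the integers and allow
repetitions, which removes the distinction between compact, discrete, and locally compact groups.

The tools are classical, and our contribution is the route. For finite sets, the same
invariance rule underlies Schur rings of subgroup lattices (see \cite[Thm.~2.3]{ker}), the
schemes of Speed and Bailey \cite{spe82}, and wreath products of schemes (see
\cite[Sect.~2]{MO}). Its special case for two balls occurs in \cite[Sect.~9.1]{BS} as a
martingale property, but is not used there to construct the schemes. Identity \eqref{eq:rs}
is the convolution form of the isosceles triangle principle used in \cite[Prop.~6.1]{BS}.
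The eigenvalues are found as in \cite{BS}, by subtracting the transforms of two balls.

One entry in the table of intersection numbers printed in \cite{BS} needs a correction. We
prove the corrected table and explain the difference after the proof.

\vspace*{.05in}{\em Outline of the paper:}
Section~\ref{sect:def} contains the definitions, and Section~\ref{sect:main} proves the main
theorem. The last two sections are not needed for that proof. They give short proofs for the
nonmetric schemes of \cite{BS} and for its general duality theorem.

\vspace*{.05in}{\em Remarks on notation and terminology:}
The group $X$ is Abelian, locally compact (possibly compact), Hausdorff, and second countable,
and is written additively. Its character group $\hat X$ is written multiplicatively. The
indicator of a set $D$ is $\chi[D]$, and $H^\bot$ is the group of characters trivial on a
subgroup $H$. Statements of \cite{BS} are numbered as in the arXiv version revised in May 2014.

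\section{Translation schemes and spectrally dual partitions}\label{sect:def}
\subsection{Harmonic analysis}
Let $\mu$ and $\hat\mu$ be Haar measures on $X$ and $\hat X$. Put
$(f_1*f_2)(x)=\int_X f_1(a)f_2(x-a)\,d\mu(a)$ and
$$
\tilde f(\xi)=\int_X f(x)\xi(x)\,d\mu(x),\qquad
g^\natural(x)=\int_{\hat X}g(\xi)\overline{\xi(x)}\,d\hat\mu(\xi).
$$
We write $\tilde\chi[D]$ and $\chi^\natural[D]$ for the transforms of $\chi[D]$. The following
facts are standard \cite[Ch.~1]{rud62}.
\begin{enumerate}
\item[(F1)] Either transform of an integrable function is continuous and vanishes at infinity.
\item[(F2)] For a suitable normalization of $\hat\mu$, fixed from now on, the transforms
extend from $L_1\cap L_2$ to mutually inverse unitary operators $\cF$ and $\cF^{-1}$ between
$L_2(X)$ and $L_2(\hat X)$.
\item[(F3)] Either transform takes the convolution of an $L_1$ function and an $L_2$ function
to the product of their transforms.
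\end{enumerate}
The proof of the main theorem uses only (F1) and (F2).

\subsection{Translation schemes}
The two definitions of this section are those of \cite{BS}.

\begin{definition}\label{def:scheme}
A {\em (commutative) association scheme} on $(X,\mu)$ is an at most countable partition of
$X\times X$ into measurable classes $R_i$ such that
\begin{enumerate}
\item[(i)] the diagonal is a class, and the transpose of a class is a class;
\item[(ii)] every section $\{y:(x,y)\in R_i\}$ has finite measure;
\item[(iii)] $\mu\{z:(x,z)\in R_i,\ (z,y)\in R_j\}$ has the same value $p_{ij}^k$ for all
$(x,y)\in R_k$, and $p_{ij}^k=p_{ji}^k$.
\end{enumerate}
The $p_{ij}^k$ are the {\em intersection numbers}. The scheme is {\em symmetric} if each class
is its own transpose.
\end{definition}

By a {\em partition of the group} $X$ we mean an at most countable partition $\cN=\{N_i\}$ into
Borel sets of finite measure in which $\{0\}$ is a block, the other blocks have positive
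measure, and each $-N_i$ is a block. It is {\em symmetric} if $-N_i=N_i$ for all $i$.
Put $\chi_i=\chi[N_i]$ and $R_i=\{(x,y):x-y\in N_i\}$. These classes satisfy (i) and (ii), and
the measure in (iii) equals $(\chi_i*\chi_j)(x-y)$. Convolution is commutative, so the $R_i$
form a scheme, called a {\em translation scheme}, exactly when
\begin{equation}\label{eq:crit}
\text{every }\chi_i*\chi_j\text{ is constant on every block }N_k.
\end{equation}
The constant is then $p_{ij}^k$.

\subsection{Spectrally dual partitions}
Let $\Lambda_2(\cN)$ be the space of $L_2$ functions constant on the blocks of $\cN$. It is the
closed linear span of the $\chi_i$. Let $\widehat\cN=\{\hat N_k\}$ be a partition of the group
$\hat X$, with indicators $\hat\chi_k$.

\begin{definition}\label{def:dual}
The partitions $\cN$ and $\widehat\cN$ are {\em spectrally dual} if
$\cF\Lambda_2(\cN)=\Lambda_2(\widehat\cN)$. Translation schemes defined by such partitions
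form a {\em dual pair}.
\end{definition}

Suppose that there are numbers $p_i(k)$ and $q_k(i)$, called the {\em eigenvalues}, such that
for all $i,k$
\begin{equation}\label{eq:pq}
\tilde\chi_i(\xi)=p_i(k)\ \text{ for every }\xi\in\hat N_k,\qquad
\hat\chi_k^\natural(x)=q_k(i)\ \text{ for every }x\in N_i.
\end{equation}
By (F2), $\cF$ then maps $\Lambda_2(\cN)$ into $\Lambda_2(\widehat\cN)$, and $\cF^{-1}$ maps
$\Lambda_2(\widehat\cN)$ into $\Lambda_2(\cN)$. Thus \eqref{eq:pq} implies spectral duality.

\section{Dual pairs of schemes on zero-dimensional Abelian groups}\label{sect:main}
\subsection{Balls and spheres}
A {\em chain} in $X$ is a family of compact open subgroups $B_r$, $r\in\Z$, called {\em balls},
such that
\begin{equation}\label{eq:chain}
B_{r-1}\subseteq B_r,\qquad \bigcap_r B_r=\{0\},\qquad \bigcup_r B_r=X.
\end{equation}
Its {\em spheres} are $S_r=B_r\setminus B_{r-1}$, $r\in\Z$, and $S_{-\infty}=\{0\}$. Let
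$\I\subseteq\Z\cup\{-\infty\}$ index the nonempty spheres. For $r\in\Z$ the set $S_r$ is compact
and open, so $\{S_r,\,r\in\I\}$ is a symmetric partition of the group $X$. Write
$$
\chi_r=\chi[S_r],\qquad \mu_r=\mu(S_r),\qquad m_r=\mu(B_r),\qquad n_r=|B_r/B_{r-1}|=m_r/m_{r-1}.
$$
In $\hat X$ put $\hat B_t=B_{-t}^\bot$, and define $\hat S_t,\hat\I,\hat\chi_t,\hat\mu_t,
\hat m_t,\hat n_t$ from these subgroups in the same way.

The zero-dimensional groups of \cite[Sect.~5.1]{BS} all come with subgroups $X_j$ that define
their metric, and $B_r=X_{-r}$ is then a chain. For compact $X$ we continue it by $B_r=X$ for
$r>0$, and for finite $X$ also by $\{0\}$ at the other end. Our spheres in $X$ and $\hat X$ are
exactly those of \cite{BS}; only the labels differ. The radius $0$ is labeled $-\infty$, the
neighboring radii $\tau_\pm(r)$ become $r\pm1$, and the dual radius $\tilde r$ becomes $-r$.

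\begin{lemma}\label{lemma:inv}
If $A$ and $D$ are Borel sets of finite measure and $D+a=D$ for all $a\in A$, then
$\chi[A]*\chi[D]=\mu(A)\,\chi[D]$ at every point.
\end{lemma}
\begin{proof}
In $\int_A\chi[D](x-a)\,d\mu(a)$ the integrand is the constant $\chi[D](x)$.
\end{proof}

The next lemma is well known. We include the proof for completeness.

\begin{lemma}\label{lemma:ball}
The subgroups $\hat B_t$ form a chain in $\hat X$, and at every point
\begin{equation}\label{eq:ball}
\tilde\chi[B_r]=m_r\,\chi[\hat B_{-r}],\qquad \chi^\natural[\hat B_t]=\hat m_t\,\chi[B_{-t}].
\end{equation}
\end{lemma}
\begin{proof}
Translation by $h\in B_r$ shows that $\int_{B_r}\xi\,d\mu=\xi(h)\int_{B_r}\xi\,d\mu$. Hence
this integral vanishes unless $\xi\in B_r^\bot$, when it equals $m_r$. This is the first
formula, and by (F1) it shows that $\hat B_{-r}$ is open and compact. Inverting it by (F2), we
get $\chi[B_r]=m_r\chi^\natural[\hat B_{-r}]$, at every point because both sides are continuous.
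At $0$ this reads $m_r\hat m_{-r}=1$, and the second formula follows.

A character trivial on all the balls is trivial, so $\bigcap_t\hat B_t=\{1\}$. For any
$\xi\in\hat X$, the nested compact sets $B_r\cap\{\operatorname{Re}\xi\le0\}$ have empty
intersection, so one of them is empty. For that $r$ we have $\int_{B_r}\xi\,d\mu\ne0$, and
therefore $\xi\in\hat B_{-r}$.
\end{proof}

\subsection{Dual pairs of association schemes}
We can now prove the main theorem of \cite{BS}, which is stated there in two parts, as
Theorems~5.8 and~5.10.

\begin{theorem}\label{thm:main}
Let $X$ be a group with a chain \eqref{eq:chain}. The partitions of $X$ and $\hat X$ into
spheres are symmetric and spectrally dual, and they define a dual pair of symmetric translation
schemes. Relations \eqref{eq:pq} hold with the eigenvalues
\begin{equation}\label{eq:eig}
p_r(t)=\begin{cases}\mu_r&\text{if }r+t\le0,\\ -m_{r-1}&\text{if }r+t=1,\\
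0&\text{if }r+t\ge2,\end{cases}
\qquad
q_t(r)=\begin{cases}\hat\mu_t&\text{if }r+t\le0,\\ -\hat m_{t-1}&\text{if }r+t=1,\\
0&\text{if }r+t\ge2,\end{cases}
\end{equation}
where $r\in\I$, $t\in\hat\I$. If the largest of $r,s,u\in\I$ occurs $\lambda$ times among them,
then
\begin{equation}\label{eq:int}
p_{rs}^u=\begin{cases}
0&\text{if }\lambda=1,\\
\mu_{\min(r,s)}&\text{if }\lambda=2\text{ or }r=s=u=-\infty,\\
(n_r-2)\,m_{r-1}&\text{if }\lambda=3\text{ and }r\ne-\infty.
\end{cases}
\end{equation}
The intersection numbers of the scheme on $\hat X$ are given by the same formula with hats.
\end{theorem}

\begin{proof}
{\em The schemes.} Let $s\in\Z$. The ball $B_s$ is invariant under translations by its own
points, and $S_s=B_s\setminus B_{s-1}$ is invariant under translations by the points of
$B_{s-1}$. Lemma~\ref{lemma:inv} therefore gives
\begin{align}
\chi_r*\chi_s&=\mu_r\,\chi_s\qquad(-\infty\le r<s),\label{eq:rs}\\
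\chi_s*\chi_s&=\chi_s*\chi[B_s]-\chi[B_{s-1}]*\chi_s=\mu_s\,\chi[B_s]-m_{s-1}\,\chi_s.
\label{eq:ss}
\end{align}
Trivially, $\chi_{-\infty}*\chi_{-\infty}=\mu_{-\infty}\chi_{-\infty}$. All the right-hand sides
are constant on spheres, which is \eqref{eq:crit}. Their values on $S_u$ are the numbers
\eqref{eq:int}, since $\mu_s-m_{s-1}=(n_s-2)m_{s-1}$. This argument applies to any chain, in
particular to the chain $(\hat B_t)$.

{\em Duality.} For $r,t\in\Z$, taking differences in \eqref{eq:ball} gives
\begin{equation}\label{eq:sph}
\tilde\chi_r=m_r\,\chi[\hat B_{-r}]-m_{r-1}\,\chi[\hat B_{1-r}],\qquad
\hat\chi_t^\natural=\hat m_t\,\chi[B_{-t}]-\hat m_{t-1}\,\chi[B_{1-t}].
\end{equation}
The transforms of $\chi_{-\infty}$ and $\hat\chi_{-\infty}$ are the constants $\mu_{-\infty}$
and $\hat\mu_{-\infty}$. All these functions are constant on spheres, with the values
\eqref{eq:eig}. This is \eqref{eq:pq}, so the partitions are spectrally dual.
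\end{proof}

{\em Example:} In the field $\Q_3$ of $3$-adic numbers take $B_r=3^{-r}\Z_3$ and $m_r=3^r$.
Then $\mu_r=2\cdot3^{r-1}$, and $S_0$ is the set of units of $\Z_3$. The point $3$ lies in
$S_{-1}$, and $3-z$ is a unit whenever $z$ is. Hence $p_{00}^{-1}=\mu_0=2/3$, as in
\eqref{eq:int}.

For $\lambda=2$ the table in \cite[Thm.~5.10]{BS} has $\mu_{\min(r,s,u)}$, which here would be
$2/9$. That value is derived in \cite{BS} under the ordering $r\le s\le u$, where it agrees with
ours. The correction affects only the case $u<r=s$.

\vspace*{.05in}
{\em Remark:} The operator form of the theorem follows from (F3). Let $A_rf=\chi_r*f$ be the
adjacency operators on $L_2(X)$, and let $E_tf=\cF^{-1}(\hat\chi_t\cdot\cF f)$. The $E_t$ are
pairwise orthogonal projectors whose sum is the identity, and
$$
A_r=\sum_{t\in\hat\I}p_r(t)E_t,\qquad E_t=\sum_{r\in\I}q_t(r)A_r .
$$
The first series converges strongly because $\cF A_r\cF^{-1}$ is multiplication by the bounded
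function $\tilde\chi_r$. For the second, note that $\hat\chi_t^\natural$ is integrable: it is
given by \eqref{eq:sph} or is a square-integrable constant. So $E_t$ is convolution with
$\hat\chi_t^\natural=\sum_rq_t(r)\chi_r$, and this series converges in $L_1$, which gives
convergence in operator norm.

\section{Nonmetric schemes}\label{sect:nonmetric}
The second family of schemes in \cite{BS} comes from cutting each sphere into cosets. Put
$\Phi(0)=\{0\}$, and $\Phi(a)=a+B_{r-1}$ for $a\in S_r$, $r\in\Z$. Each sphere contains
finitely many of these sets, and $-\Phi(a)=\Phi(-a)$, so they form a partition of the group $X$.
Define the blocks $\hat\Phi(\theta)$ in $\hat X$ in the same way. The following statement is
\cite[Thms.~7.2, 7.3]{BS}, with the adjustments noted below.

\begin{theorem}\label{thm:nonmetric}
The blocks $\Phi(a)$ and $\hat\Phi(\theta)$ form spectrally dual partitions and define a dual
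pair of translation schemes. For $a\in S_r$ and $\theta\in\hat S_t$ with $r,t\in\Z$, the
eigenvalues are the values of
\begin{equation}\label{eq:neig}
\begin{aligned}
\tilde\chi[\Phi(a)](\xi)&=m_{r-1}\,\xi(a)\,\chi[\hat B_{1-r}](\xi),\\
\chi^\natural[\hat\Phi(\theta)](x)&=\hat m_{t-1}\,\overline{\theta(x)}\,\chi[B_{1-t}](x).
\end{aligned}
\end{equation}
For $a\in S_r$ and $b\in S_s$ with $-\infty\le r\le s$, $s\in\Z$, the intersection numbers are
the values of
\begin{equation}\label{eq:nint}
\chi[\Phi(a)]*\chi[\Phi(b)]=\mu(\Phi(a))\,\chi[a+b+B_{s-1}],
\end{equation}
and likewise on $\hat X$. Either scheme is symmetric if and only if $2B_r\subseteq B_{r-1}$ for
all $r$.
\end{theorem}

\begin{proof}
Translating one factor by $-a$ and the other by $a$ does not change a convolution. So
\eqref{eq:nint} is Lemma~\ref{lemma:inv} with $A=\Phi(a)-a\subseteq B_{s-1}$ and
$D=a+b+B_{s-1}$. Since $a+b\in B_s$, the set $D$ is either a block or the ball $B_{s-1}$, which
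is a union of blocks. The case $a=b=0$ is trivial. This proves \eqref{eq:crit} for any chain,
and hence on both groups.

Formulas \eqref{eq:neig} follow from \eqref{eq:ball} by translation. The first function
vanishes outside $\hat B_{1-r}$, and it is constant on the cosets of $\hat B_{-r}=B_r^\bot$
because $a\in B_r$. Every block of $\hat X$ lies outside $\hat B_{1-r}$ or within one such
coset. In the same way, the second function vanishes outside $B_{1-t}$ and is constant on the
cosets of $B_{-t}$, and so on the blocks of $X$. The two one-point blocks have constant
transforms. This proves \eqref{eq:pq}.

For $a\in S_r$, $r\in\Z$, we have $-\Phi(a)=\Phi(a)$ exactly when $2a\in B_{r-1}$, which is the
criterion on $X$. Further, a compact open set is symmetric exactly when the transform of its
indicator is real. By \eqref{eq:neig}, symmetry of either scheme thus means that $\theta(a)$ is
real for all $a\in S_r$, $\theta\in\hat S_{1-r}$, $r\in\Z$. So one scheme is symmetric if and
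only if the other is.
\end{proof}

{\em Remark:} In \cite{BS} the symmetry criterion is stated as $n_r=2$ for all nonempty spheres.
That is the condition for the blocks to coincide with the spheres; quotients $(\Z/2\Z)^2$ also
give a symmetric scheme. The character values in \eqref{eq:neig} appear there conjugated, which
amounts to relabeling the dual blocks by inversion. For $r<s$, the factor $\mu(\Phi(a))$ in
\eqref{eq:nint} belongs to the smaller radius, as in the proof of \cite[Thm.~7.3]{BS}; its
statement prints the larger one.

\section{Arbitrary spectrally dual partitions}\label{sect:general}
We have not used the general duality theorem \cite[Thms.~4.6, 4.9]{BS}. It too can be proved
without projectors.

\begin{proposition}
Let $\cN$ and $\widehat\cN$ be partitions of the groups $X$ and $\hat X$ that satisfy
\eqref{eq:pq}. Then they define a dual pair of translation schemes, whose intersection numbers
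are given by the absolutely convergent series
$$
p_{ij}^l=\sum_kp_i(k)p_j(k)q_k(l),\qquad \hat p_{ij}^l=\sum_kq_i(k)q_j(k)p_k(l).
$$
\end{proposition}
\begin{proof}
The function $g=\tilde\chi_i\tilde\chi_j$ is a product of two bounded $L_2$ functions, so it
lies in $L_1\cap L_2$. By (F2) and (F3), $\chi_i*\chi_j=g^\natural$ almost everywhere. Both
sides are continuous, the left one as a convolution of two $L_2$ functions, so they agree
everywhere. For $x\in N_l$, splitting the absolutely convergent integral $g^\natural(x)$ over the
blocks $\hat N_k$ gives the first series, which does not depend on $x$. This is
\eqref{eq:crit}. The argument on $\hat X$ is the same, with the transforms exchanged.
\end{proof}

The pointwise form \eqref{eq:pq} of duality is also the one used in \cite[Lemma~4.2]{BS}, and
it has to be assumed. Indeed, in the $2$-adic integers with $B_r=2^{-r}\Z_2$, $r\le0$, move the
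points $\pm1$ from $S_0$ to $S_{-1}$. The space $\Lambda_2$ does not change, but by
\eqref{eq:ss} the function $\chi_0*\chi_0$ now takes two values on one block.

\end{document}
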